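\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\title[Random regular digraphs: a short proof of invertibility]{A short proof of invertibility for adjacency matrices\\ of random regular digraphs}
\author{Claude}
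\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Cook's theorem that a uniform random $d$-regular digraph on $n$ vertices has an invertible adjacency matrix with probability $1-O(d^{-c})$ when $\min(d,n-d)\ge C\log^2n$. The proof improves the error term to $O(1/n)$. We compute the expected number of null vectors modulo a prime by Fourier analysis, treating left and right null vectors symmetrically. No expansion or discrepancy estimates for the digraph are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\mM_{n,d}$ for the collection of $n\times n$ zero-one matrices having exactly $d$ ones in each row and in each column. These are the adjacency matrices of the $d$-regular digraphs on $[n]$, with loops permitted. Throughout, $M$ is drawn uniformly from $\mM_{n,d}$. We are interested in the probability that $M$ is singular, and in how little is needed to show that it is small.

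\subsection{Background}

Koml\'os \cite{Komlos} showed that a large matrix of independent fair bits is unlikely to be singular. The first such result for $M$, which has no independent rows or columns, is due to Cook.

\begin{theorem}[Cook \cite{Cook}]\label{thm_cook}
For suitable absolute constants $C_0,c_0>0$, if $\min(d,n-d)\ge C_0\log^2n$ then $\pr(\det M=0)=O(d^{-c_0})$.
\end{theorem}

Cook's proof, which has $c_0=1/18$, adapts the argument of Koml\'os. It excludes null vectors with large level sets, and then treats corank one and higher corank separately by ``shuffling'' a pair of rows and applying the Erd\H os--Littlewood--Offord inequality. It depends on concentration estimates for codegrees and edge counts from a companion paper \cite{Cook:discrep}. This approach was developed further by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY}, who obtained the bound $O(d^{-1/2}\log^3d)$ for $C\le d\le cn/\log^2n$, and by Jain, Sah and Sawhney \cite{JSS}, who obtained an exponential bound when $\min(d,n-d)$ is of order $n$.

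A second approach works modulo a prime. For fixed $d\ge3$ the problem was settled in this way by Huang \cite{Huang}; see also M\'esz\'aros \cite{Meszaros}, Nguyen and Wood \cite{NgWo}, and Nguyen and Pan \cite{NgPa}. These works compute in multigraph models, which are very unlikely to produce a simple graph at the degrees considered here. Modular arguments have also given short proofs for matrices with independent rows, by Ferber, Kwan and Sauermann \cite{FKS}, and for symmetric sign matrices, by Ferber \cite{Ferber}. Ferber's note is the closest predecessor of our argument.

\subsection{Main results}

\begin{theorem}[Main result]\label{thm_main}
If $C_0$ is a large enough absolute constant and $\min(d,n-d)\ge C_0\log^2n$, then
\[
\pr(\det M=0)\le\frac{1+o(1)}{n}.
\]
\end{theorem}

Since $d\le n$, this contains Theorem \ref{thm_cook} with $c_0=1$. It also confirms, in this range of degrees, the conjecture from \cite{Cook} that the singularity probability is $O(n^{-c})$ for $3\le d\le n-3$.

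\begin{remark}[Complementation]\label{rmk_comp}
If $x\in\R^n$ and $Mx=0$, then $d\,\ones^\tran x=\ones^\tran Mx=0$, so $x$ is also a null vector of $\ones\ones^\tran-M\in\mM_{n,n-d}$. The converse holds for the same reason. Hence the degrees $d$ and $n-d$ have the same singularity probability, and as in \cite{Cook} we may take $d\le n/2$.
\end{remark}

We deduce Theorem \ref{thm_main} from a first moment computation.

\begin{theorem}[Expected size of the kernel]\label{thm_kernel}
Let $C_0\log^2n\le d\le n/2$, let $q$ be a prime with $n<q\le2n$, and let $K$ be the number of $x\in\F_q^n$ with $Mx=0$. Then $\E K=2+o(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Such a prime exists by Bertrand's postulate. We always have $K\ge1$, and $\det M=0$ forces $K\ge q$. Thus $\pr(\det M=0)\le(\E K-1)/(q-1)\le(1+o(1))/n$.
\end{proof}

\subsection{The general strategy}

From \cite{Ferber}, which builds on \cite{Huang,FJLS}, we take the plan of estimating $\E K$ by a Fourier expansion while setting aside the vectors that are nearly constant. In \cite{Ferber} the Fourier coefficients factor over independent entries. Here they do not.

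We can recover independence by viewing $M$ as a matrix with iid entries conditioned to lie in $\mM_{n,d}$. This is a familiar device (see \cite{TVW} and the discussion in \cite{Cook}), and it costs a factor $n^{O(n)}$. As Cook points out, the cost of conditioning is too high for transferring a bound on the singularity probability. We apply it instead to the Fourier coefficients, most of which are of size $e^{-\Omega(dn/\log n)}$ and can absorb the loss.

The main coefficients that cannot absorb it are those in which the null vector or the frequency is nearly constant. Our key observation is that these need not be estimated one at a time. Their sum counts the nearly constant right and left null vectors of $M$, and a crude shuffling argument suffices for that count. The other exceptional coefficients are so few that we can bound each of them by $1$.

\subsection{Organization of the paper}

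Section \ref{sec_ideas} reduces Theorem \ref{thm_kernel} to two propositions. After two preliminary lemmas in Section \ref{sec_prelim}, the propositions are proved in Sections \ref{sec_unstruct} and \ref{sec_struct}. Besides Bertrand's postulate and basic Fourier analysis, the only result we quote is the Cauchy--Davenport inequality.

\subsection{Notation}

From now on $n$ is large, $d$ and $q$ are as in Theorem \ref{thm_kernel}, and $p:=d/n\le1/2$. Asymptotic notation refers to $n\to\infty$ and is uniform in $d$ and $q$. Logarithms are natural, $\ones$ is the all-ones vector, and $x,y$ denote vectors in $\F_q^n$. For $t\in\R/\Z$ we put $e(t):=\exp(2\pi\sqrt{-1}\,t)$ and let $\|t\|$ be the distance from $t$ to $0$. For $a\in\F_q$ we regard $a/q$ as an element of $\R/\Z$. The symbol $\avg$ denotes a uniform average, in which the indices $i,i',j,j'$ range over $[n]$.

\section{Ideas of the proof}\label{sec_ideas}

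\subsection{Structured and unstructured vectors}

Put $\eta:=1/(60\log n)$. Call $x\in\F_q^n$ \emph{structured} if at least $(1-\eta)n$ of its coordinates are equal, and let $\mS$ be the set of structured vectors. This set is invariant under adding multiples of $\ones$. It is also small: since $q\le2n$,
\begin{equation}\label{Ssize}
q^{\eta n+1}\le(4/3)^n\qquad\text{and}\qquad|\mS|\le2^nq^{\eta n+1}\le3^n.
\end{equation}
The Fourier coefficients that we need are
\[
\phi(x,y):=\E\,e\big(y^\tran Mx/q\big).
\]

\begin{proposition}[Unstructured pairs are negligible]\label{prop_unstruct}
We have $\sum_{x,y\notin\mS}|\phi(x,y)|=o(q^n)$.
\end{proposition}

\begin{proposition}[Structured null vectors are rare]\label{prop_struct}
We have $\sum_{0\ne x\in\mS}\pr(Mx=0)=o(1)$.
\end{proposition}

\subsection{Using the symmetry between rows and columns}

\begin{proof}[Proof of Theorem \ref{thm_kernel}]
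Orthogonality of characters gives $\sum_y\phi(x,y)=q^n\pr(Mx=0)$ for each $x$. Since $M^\tran$ has the same law as $M$, we also have $\phi(x,y)=\phi(y,x)$. By inclusion--exclusion on the conditions $x\in\mS$ and $y\in\mS$,
\begin{align*}
\E K&=q^{-n}\sum_{x,y}\phi(x,y)\\
&=2\sum_{x\in\mS}\pr(Mx=0)\;-\;q^{-n}\sum_{x,y\in\mS}\phi(x,y)\;+\;q^{-n}\sum_{x,y\notin\mS}\phi(x,y).
\end{align*}
The first term is $2+o(1)$ by Proposition \ref{prop_struct}, the main contribution coming from $x=0$. The second has modulus at most $(9/q)^n$ by \eqref{Ssize}. The third is $o(1)$ by Proposition \ref{prop_unstruct}.
\end{proof}

\section{Preliminaries}\label{sec_prelim}

\subsection{The cost of conditioning}

Let $X$ be an $n\times n$ matrix with iid Bernoulli$(p)$ entries. All members of $\mM_{n,d}$ have the same number of ones, so $X$ conditioned on $X\in\mM_{n,d}$ has the law of $M$. The following crude bound rests on the known fact that balancing the row sums can only increase the number of zero-one matrices (see e.g.\ \cite[Section 4.2]{DGKRS}). We include the proof.

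\begin{lemma}[Probability of regularity]\label{lem_cond}
We have $\pr(X\in\mM_{n,d})\ge(n+1)^{-2n}$.
\end{lemma}

\begin{proof}
The most likely value of a Binomial$(n,p)$ variable is $d$, so all column sums of $X$ equal $d$ with probability at least $(n+1)^{-n}$. Given this event, $X$ is uniform among the matrices with these column sums. Let $N(r)$ count those whose vector of row sums is $r$. There are at most $(n+1)^n$ possible vectors $r$, so it suffices to show that $N$ is largest at $d\ones$.

Any other possible $r$ has coordinates $r_i>d>r_{i'}$. Fix all rows but $i$ and $i'$. This determines the sum of these two rows; say it has $t$ twos and $u$ ones, so that $u+2t=r_i+r_{i'}$. The number of ways to complete the matrix is $\binom{u}{r_i-t}$. As $r_i-t\ge u/2+1$, this number does not decrease when $(r_i,r_{i'})$ is replaced by $(r_i-1,r_{i'}+1)$. Hence neither does $N(r)$, and finitely many such steps lead to $d\ones$.
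\end{proof}

\subsection{Bohr sets}

Fix the constant $k:=2^{23}$. For a nonempty set $B\subset\F_q$ define
\[
B^*:=\Big\{a\in\F_q:\ \avg_{b\in B}\|ab/q\|^2\le(10k)^{-2}\Big\},
\]
and note that $0\in B^*$. We bound $|B^*|$ by the sumset argument of Hal\'asz \cite{Halasz}. It uses the Cauchy--Davenport inequality \cite[Theorem 5.4]{TaVu}, which states that $|A+A'|\ge\min(q,|A|+|A'|-1)$ for nonempty $A,A'\subset\F_q$ with $q$ prime.

\begin{lemma}[Size of Bohr sets]\label{lem_bohr}
We have $|B||B^*|\le2q$. If $|B|\ge2$ and $|B^*|\ge2$, then $|B||B^*|\le4q/k$.
\end{lemma}

\begin{proof}
Let $T\supset B^*$ be the $k$-fold sumset $B^*+\dots+B^*$. For $a\in T$, the triangle inequality in $\ell^2(B)$ gives $\avg_{b\in B}\|ab/q\|^2\le1/100$. Since $\cos(2\pi t)\ge1-20\|t\|^2$, it follows that $|\avg_{b\in B}e(ab/q)|\ge0.8$. By Parseval's identity,
\[
0.64\,|T|\le\sum_{a\in\F_q}\Big|\avg_{b\in B}e(ab/q)\Big|^2=\frac q{|B|}.
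\]
Thus $|B||T|\le1.6q$, which gives the first claim. If $|B|\ge2$ then $|T|<q$, so repeated use of Cauchy--Davenport yields $|T|\ge k(|B^*|-1)$. This is at least $k|B^*|/2$ when $|B^*|\ge2$, and the second claim follows.
\end{proof}

\section{Unstructured null vectors}\label{sec_unstruct}

In this section we prove Proposition \ref{prop_unstruct}. The size of $\phi(x,y)$ is governed by
\[
D(x,y):=\avg_{i,i',j,j'}\big\|(x_j-x_{j'})(y_i-y_{i'})/q\big\|^2.
\]

\subsection{Decay of the Fourier coefficients}

\begin{lemma}[Fourier decay]\label{lem_decay}
For all $x,y\in\F_q^n$,
\[
|\phi(x,y)|\le(n+1)^{2n}\exp\big(-dnD(x,y)/4\big).
\]
\end{lemma}

\begin{proof}
The indicator of the event $X\in\mM_{n,d}$ equals
\[
\int_{[0,1]^{2n}}e\Big(\sum_{i,j}(\alpha_i+\beta_j)\big(X(i,j)-p\big)\Big)\,\mathrm{d}\alpha\,\mathrm{d}\beta.
\]
Multiply by $e(y^\tran Xx/q)$ and take expectations. By independence and Lemma \ref{lem_cond},
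\[
|\phi(x,y)|\le(n+1)^{2n}\sup_{\alpha,\beta}\prod_{i,j}\big|1-p+p\,e(\theta_{ij})\big|,
\qquad\theta_{ij}:=x_jy_i/q+\alpha_i+\beta_j.
\]
As $p\le1/2$, we have $|1-p+p\,e(t)|^2=1-4p(1-p)\sin^2(\pi t)\le\exp(-8p\|t\|^2)$. The product is therefore at most $\exp(-4dn\avg_{i,j}\|\theta_{ij}\|^2)$. Finally, $\alpha$ and $\beta$ cancel in
\[
\theta_{ij}-\theta_{ij'}-\theta_{i'j}+\theta_{i'j'}=(x_j-x_{j'})(y_i-y_{i'})/q,
\]
so the triangle and Cauchy--Schwarz inequalities give $D(x,y)\le16\avg_{i,j}\|\theta_{ij}\|^2$.
\end{proof}

\subsection{Counting the exceptional pairs}

Put $\eps:=\eta/(400k^2)$. We count the pairs with $D(x,y)\le\eps$ by confining most of their coordinates to Bohr sets. For a single vector this is an established technique of inverse Littlewood--Offord theory; see in particular \cite{CMMM}. Here we apply it to $x$ and $y$ simultaneously.

\begin{lemma}[Few exceptional pairs]\label{lem_count}
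The number of pairs $x,y\notin\mS$ with $D(x,y)\le\eps$ is $o(q^n)$.
\end{lemma}

\begin{proof}
For such a pair there are $i',j'$ for which the average over $i,j$ in the definition of $D$ is at most $\eps$. Subtract $x_{j'}\ones$ from $x$ and $y_{i'}\ones$ from $y$. At the cost of a factor $q^2$, it then suffices to count the pairs $x,y\notin\mS$ with $\avg_{i,j}\|x_jy_i/q\|^2\le\eps$. To each of these we attach the sets
\[
A:=\Big\{a\in\F_q:\avg_i\|ay_i/q\|^2\le4\eps\Big\},\qquad
B:=\Big\{b\in\F_q:\avg_j\|x_jb/q\|^2\le4\eps\Big\},
\]
both of which contain $0$. By the definition of $B$,
\[
\avg_j\,\avg_{b\in B}\|x_jb/q\|^2\le4\eps=\eta(10k)^{-2},
\]
and the same holds for $y$ and $A$. Markov's inequality now gives the following.
\begin{enumerate}
\item At least $3n/4$ coordinates of $x$ lie in $A$, and at least $3n/4$ coordinates of $y$ lie in $B$.
\item At most $\eta n$ coordinates of $x$ lie outside $B^*$, and at most $\eta n$ coordinates of $y$ lie outside $A^*$.
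\end{enumerate}

By (1), at most $(2^nq^{n/4})^2$ pairs have $A=B=\{0\}$. Consider any other pair. Since $x,y\notin\mS$, (2) forces $|A^*|,|B^*|\ge2$. The stronger bound of Lemma \ref{lem_bohr} therefore applies to at least one of $A$ and $B$, and
\begin{equation}\label{gain}
|A||A^*||B||B^*|\le8q^2/k.
\end{equation}

Fix sets $A,B$ satisfying \eqref{gain}; there are at most $4^q\le16^n$ choices. By (1) and (2), the coordinates of $x$ can be split into three classes: $\lfloor n/2\rfloor$ with values in $A$, at most $\eta n$ with arbitrary values, and the rest with values in $B^*$. Using \eqref{Ssize}, the number of choices for $x$ is at most
\[
3^n\,|A|^{\lfloor n/2\rfloor}\,q^{\eta n}\,|B^*|^{\lceil n/2\rceil}\le4^n\big(|A||B^*|\big)^{n/2}.
\]
Likewise there are at most $4^n(|B||A^*|)^{n/2}$ choices for $y$. Multiplying, and summing over $A$ and $B$, we get at most $256^n(8q^2/k)^{n/2}=(q/4)^n$ pairs. The number in the lemma is thus at most $q^2\big(4^nq^{n/2}+(q/4)^n\big)=o(q^n)$.
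\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_unstruct}]
Since $|\phi|\le1$, the pairs with $D(x,y)\le\eps$ contribute $o(q^n)$ by Lemma \ref{lem_count}. If $C_0$ is large enough, the hypothesis $d\ge C_0\log^2n$ gives $d\eps/4\ge5\log n$. By Lemma \ref{lem_decay}, the remaining pairs then contribute at most $q^{2n}(n+1)^{2n}n^{-5n}=o(1)$.
\end{proof}

\section{Structured null vectors}\label{sec_struct}

It remains to prove Proposition \ref{prop_struct}. We use the shuffling idea of \cite{Cook} on many disjoint pairs of columns, in the form of conditioning on their sums (compare \cite{JSS}). We only need a random pairing to be useful with constant probability, and this holds for \emph{every} matrix in $\mM_{n,d}$. A similar use of regularity, for one pair of rows in a dense matrix, appears in \cite{LYY}.

\begin{lemma}[A single structured vector]\label{lem_single}
Suppose that some value occurs exactly $n-s$ times among the coordinates of $x\in\F_q^n$, where $1\le s\le n/4$. With $m:=\min(n,sd)$,
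\[
\pr(Mx=0)\le12\,(2d+1)^s\,2^{-m/6}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of the other $s$ coordinates, and let $\sigma:S\to[n]\setminus S$ be a uniform random injection, independent of $M$. Then $x_j\ne x_{\sigma(j)}$ for all $j\in S$. Define
\[
U_j:=\{i\in[n]:M(i,j)\ne M(i,\sigma(j))\},\qquad U:=\bigcup_{j\in S}U_j.
\]
Note that $|U_j|\le2d$, and hence $|U|\le2m$.

First fix $M$ and use the randomness of $\sigma$. If row $i$ has a one in some column $j\in S$, then $i\in U_j$ with probability at least $1-d/(n-s)\ge1/3$. Otherwise its $d$ ones lie outside $S$, and $\sigma(S)$ meets one of them with probability at least $1-(1-p)^s\ge1-\exp(-m/n)$. In both cases $i\in U$ with probability at least $m/(3n)$. So $|U|$ has mean at least $m/3$, and since $|U|\le2m$,
\begin{equation}\label{Ularge}
\pr\big(|U|\ge m/6\,\big|\,M\big)\ge1/12.
\end{equation}

Now condition instead on $\sigma$, on the columns outside $S\cup\sigma(S)$, and on the sum of columns $j$ and $\sigma(j)$ for each $j\in S$. This fixes the sets $U_j$. The zero-one matrices consistent with these data are parametrized by the bits $M(i,j)$ with $j\in S$ and $i\in U_j$. All of them have row sums $d$, and the column sums equal $d$ precisely when, for each $j$, half of the bits indexed by $U_j$ are ones. Thus the bits are distributed as independent fair bits conditioned on an event of probability
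\[
\prod_{j\in S}\binom{|U_j|}{|U_j|/2}2^{-|U_j|}\ge(2d+1)^{-s}.
\]
If $i\in U_j$, flipping the bit at $(i,j)$ changes $(Mx)_i$ by $\pm(x_j-x_{\sigma(j)})\ne0$. With independent fair bits, the rows $i\in U$ therefore satisfy $(Mx)_i=0$ independently, each with probability at most $1/2$. Hence the conditional probability that $Mx=0$ is at most $(2d+1)^s2^{-|U|}$. Together with \eqref{Ularge} this gives
\[
\tfrac1{12}\pr(Mx=0)\le\pr\big(Mx=0,\ |U|\ge m/6\big)\le(2d+1)^s2^{-m/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_struct}]
A nonzero constant vector is never a null vector, since $M\ones=d\ones$ and $q\nmid d$. Every nonconstant $x\in\mS$ satisfies the hypothesis of Lemma \ref{lem_single} for some $1\le s\le\eta n$. Therefore
\begin{equation}\label{union}
\sum_{0\ne x\in\mS}\pr(Mx=0)\le12\sum_{1\le s\le\eta n}\binom ns\,q^{s+1}(2d+1)^s\,2^{-\min(n,sd)/6}.
\end{equation}
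In this range $\min(n,sd)\ge60s\log n$, so the last factor is at most $n^{-6s}$. The other three factors have product at most $(nq^2(2d+1))^s\le n^{5s}$. The sum is thus $O(1/n)$.
\end{proof}

This completes the proof of Theorems \ref{thm_kernel} and \ref{thm_main}.

\begin{remark}[A shortcut to a weaker bound]
For $d\le n/2$, Theorem \ref{thm_cook} with $c_0=1/5$ needs neither Lemma \ref{lem_bohr} nor Lemma \ref{lem_count}. Take instead a prime $q$ of order $d^{1/5}$ that does not divide $d$, and $\eta=c/\log d$ with $c>0$ small. Then \eqref{Ssize} still holds. In \eqref{union}, the terms with $s\le n/d$ are bounded as before. The others have $\binom ns\le(3d)^s$, so each is at most $d^{O(\eta n)}2^{-n/6}\le2^{-n/12}$. Finally, all $x,y\notin\mS$ satisfy $D(x,y)\ge\eta^2/q^2$, and $d\eta^2/q^2=\omega(\log n)$. Hence Lemma \ref{lem_decay} alone gives Proposition \ref{prop_unstruct}, and $\pr(\det M=0)=O(1/q)$.
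\end{remark}

\begin{thebibliography}{99}

\bibitem{CMMM} M.~Campos, L.~Mattos, R.~Morris and N.~Morrison. On the singularity of random symmetric matrices. arXiv:1904.11478.

\bibitem{Cook:discrep} N.~A. Cook. Discrepancy properties for random regular digraphs. \emph{Random Structures Algorithms} 50 (2017), 23--58.

\bibitem{Cook} N.~A. Cook. On the singularity of adjacency matrices for random regular digraphs. \emph{Probab. Theory Related Fields} 167 (2017), 143--200. arXiv:1411.0243.

\bibitem{DGKRS} M.~Dyer, C.~Greenhill, P.~Kleer, J.~Ross and L.~Stougie. Sampling hypergraphs with given degrees. arXiv:2006.12021.

\bibitem{Ferber} A.~Ferber. Singularity of random symmetric matrices -- simple proof. arXiv:2006.07439.

\bibitem{FJLS} A.~Ferber, V.~Jain, K.~Luh and W.~Samotij. On the counting problem in inverse Littlewood--Offord theory. arXiv:1904.10425.

\bibitem{FKS} A.~Ferber, M.~Kwan and L.~Sauermann. Singularity of sparse random matrices: simple proofs. arXiv:2011.01291.

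\bibitem{Halasz} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{Huang} J.~Huang. Invertibility of adjacency matrices for random $d$-regular graphs. \emph{Duke Math. J.} 170 (2021). arXiv:1807.06465.

\bibitem{JSS} V.~Jain, A.~Sah and M.~Sawhney. The smallest singular value of dense random regular digraphs. arXiv:2008.04755.

\bibitem{Komlos} J.~Koml\'os. On the determinant of $(0,1)$ matrices. \emph{Studia Sci. Math. Hungar.} 2 (1967), 7--21.

\bibitem{LYY} H.~Liang, K.~Yu and T.~Yu. Large corank of dense random regular digraphs. arXiv:2610.06788.

\bibitem{LLTTY} A.~E. Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef. Adjacency matrices of random digraphs: singularity and anti-concentration. \emph{J. Math. Anal. Appl.} 445 (2017), 1447--1491. arXiv:1511.00113.

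\bibitem{Meszaros} A.~M\'esz\'aros. The distribution of sandpile groups of random regular graphs. \emph{Trans. Amer. Math. Soc.} 373 (2020), 6529--6594.

\bibitem{NgPa} H.~H. Nguyen and A.~Pan. A note on the singularity probability of random directed $d$-regular graphs. arXiv:2308.06461.

\bibitem{NgWo} H.~H. Nguyen and M.~M. Wood. Cokernels of adjacency matrices of random $r$-regular graphs. Preprint, 2018.

\bibitem{TaVu} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{TVW} L.~V. Tran, V.~H. Vu and K.~Wang. Sparse random graphs: eigenvalues and eigenvectors. \emph{Random Structures Algorithms} 42 (2013), 110--134.

\end{thebibliography}

\end{document}
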